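\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\let\phi=\varphi

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{conj}[thm]{\bf Conjecture}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\title{Algebra retracts and the Cauchy-Binet formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Epstein and Nguyen proved that the class of Stanley-Reisner rings over a field is closed under graded algebra retracts. We derive their theorem from one application of the Cauchy-Binet formula and a dimension count. The argument applies to every monomial ideal, and so it also proves their conjecture on retracts of monomial quotient rings.
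\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A ring $R$ is an algebra retract of a ring $A$ if the identity of $R$ factors through $A$, that is, if there are homomorphisms $\theta\colon R\to A$ and $\phi\colon A\to R$ with $\phi\theta=\id_R$. For graded rings, both maps are required to preserve degrees. A basic example comes from a simplicial complex $\Delta$ and a set $W$ of its vertices: setting the variables outside $W$ to zero retracts the Stanley-Reisner ring $k[\Delta]$ onto the ring $k[\Delta_W]$ of the restricted complex.

It is natural to ask which classes of rings are closed under retracts. Costa \cite{Cos} raised this question for polynomial rings over a field, and Gupta's counterexample to Zariski cancellation \cite{Gupta} shows that the answer can be negative. In the graded setting, Bruns and Gubeladze \cite[Conj.~A]{BG02} conjectured a positive answer for polytopal algebras. This led Epstein and Nguyen to the following result \cite[Thm.~5.1 and Cor.~5.10]{EN}.

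\begin{thm*}
Let $k$ be a field and $\Delta$ a simplicial complex. Up to graded isomorphism, the graded algebra retracts of $k[\Delta]$ are the rings $k[\Delta_W]$. In particular, all of them are Stanley-Reisner rings.
\end{thm*}

The proof in \cite{EN}, which is the only earlier one we know of, lifts the retraction to a polynomial ring and studies its effect on the primary decomposition of the defining ideal. An induction on the number of minimal primes reduces the problem to the case where the retraction maps each of them into itself. A second induction, over the intersections of these primes, then assembles a set of variables called a \emph{base} (see Definition~\ref{defn_base}). That proof depends on the ideal being radical, and the general case was left open.

\begin{conj}[{\cite[Conj.~6.1]{EN}}]
\label{conj_base}
If $I\subseteq (x_1,\ldots,x_n)^2$ is a monomial ideal, then each graded algebra retract of $k[x_1,\ldots,x_n]/I$ admits a base.
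\end{conj}

Epstein and Nguyen also verified the conjecture for ideals generated by powers of variables and for powers of ideals generated by variables \cite[Thm.~6.4 and Prop.~6.5]{EN}. We are not aware of an earlier proof in general.

Here we prove the theorem and the conjecture by a single short argument. In degree one, $\phi$ and $\theta$ are matrices whose product is the identity. By the Cauchy-Binet formula, some set $W$ of variables indexes a nonzero maximal minor of both. This says that the retract and the restriction to $W$ each map onto the other, so they are isomorphic. There is no induction, no primary decomposition, and no condition on the field.

The two tools are well known. Using the Cauchy-Binet formula to find a common basis of two vector configurations is a classical device in linear matroid intersection; see \cite{Har} for algebraic methods in that subject. Comparison of Hilbert functions is applied to retracts in \cite[Rem.~3.7]{BG02}. The idea of describing a retract by a subset of the variables is taken from \cite{EN}, where it was modeled on the based retractions of \cite{BG02}. What we add is the choice of $W$ using both maps at once, and the observation that this choice suffices. No result of \cite{EN} or \cite{BG02} is used in the proofs.

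Section~\ref{background} fixes notation. The main theorem is proved in Section~\ref{main_section}, for arbitrary monomial ideals. In Section~\ref{monomial_section} we deduce Conjecture~\ref{conj_base} and adapt the argument to weighted gradings and to power series rings.

\section{Background}
\label{background}

Throughout, $k$ is an arbitrary field, $[n]=\{1,\ldots,n\}$, and $S=k[x_1,\ldots,x_n]$. Rings are commutative with $1\neq 0$, and homomorphisms preserve $1$. Except in Theorem~\ref{local_version}, each $x_i$ has degree $1$.

\subsection{Algebra retracts}
\label{sub_retracts}
A $\Z$-graded ring $A$ is a \emph{standard graded} $k$-algebra if $A_0=k$ and $A$ is generated over $k$ by finitely many elements of degree $1$. Each $A_d$ then has finite dimension over $k$.

Let $R$ be a graded algebra retract of such an $A$, with maps $\theta\colon R\to A$ and $\phi\colon A\to R$. We call $\phi$ the \emph{retraction map}. Since $\phi$ is onto, it identifies $k$ with $R_0$, and $R$ is again a standard graded $k$-algebra. Since $\phi\theta=\id_R$, both maps are $k$-linear.

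\subsection{Stanley-Reisner rings and restrictions}
\label{sub_restrictions}
A \emph{monomial quotient ring} is a ring $A=S/I$, where $I$ is a proper ideal generated by monomials. We write $x_i$ also for the class of $x_i$ in $A$. For $W\subseteq [n]$, put
\[
S_W=k[x_i:i\in W],\qquad I_W=I\cap S_W,\qquad A_W=S_W/I_W.
\]
Substituting $0$ for the variables outside $W$ sends each monomial of $I$ either to $0$ or to a monomial of $I_W$. Hence there are graded $k$-algebra homomorphisms
\[
\iota_W\colon A_W\to A,\quad x_i\mapsto x_i,
\qquad\qquad
\pi_W\colon A\to A_W,\quad x_i\mapsto
\begin{cases} x_i & \text{if } i\in W,\\ 0 & \text{if } i\notin W.\end{cases}
\]
They satisfy $\pi_W\iota_W=\id$, so $A_W$ is a graded algebra retract of $A$.

For a simplicial complex $\Delta$ on $[n]$, the \emph{Stanley-Reisner ring} is $k[\Delta]=S/I_\Delta$, where $I_\Delta$ is generated by the monomials $\prod_{i\in F}x_i$ with $F\subseteq[n]$ and $F\notin\Delta$. The \emph{restriction} of $\Delta$ to $W$ is $\Delta_W=\{F\in\Delta: F\subseteq W\}$. A subset of $W$ is a face of $\Delta_W$ exactly when it is a face of $\Delta$, so
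\begin{equation}
\label{eq_restriction}
k[\Delta]_W=k[\Delta_W].
\end{equation}
We allow $W=\emptyset$, in which case both sides are $k$.

\subsection{The Cauchy-Binet formula}
Let $C$ be an $r\times n$ matrix and $B$ an $n\times r$ matrix over $k$. For $W\subseteq [n]$, let $C_W$ consist of the columns of $C$ indexed by $W$, and let $B_W$ consist of the rows of $B$ indexed by $W$. The formula reads
\begin{equation}
\label{eq_CB}
\det(CB)=\sum_{W\subseteq [n],\ |W|=r}\det(C_W)\det(B_W);
\end{equation}
see \cite[Sect.~0.8.7]{HJ}. As usual, the empty matrix has determinant $1$.

\section{Minors and Stanley-Reisner retractions}
\label{main_section}

We prove the main theorem in the following more precise and more general form.

\begin{thm}
\label{main}
Let $A=S/I$ be a monomial quotient ring, and let $\theta\colon R\to A$ be a graded algebra retract with retraction map $\phi$. Then there is a subset $W\subseteq[n]$ for which
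\[
\alpha=\phi\,\iota_W\colon A_W\to R
\qquad\text{and}\qquad
\beta=\pi_W\,\theta\colon R\to A_W
\]
are isomorphisms of graded $k$-algebras.
\end{thm}

\begin{proof}
Choose a basis $y_1,\ldots,y_r$ of $R_1$ and write
\begin{equation}
\label{eq_matrices}
\phi(x_i)=\sum_{j=1}^r c_{ji}\,y_j,\qquad \theta(y_j)=\sum_{i=1}^n b_{ij}\,x_i
\end{equation}
with coefficients in $k$. Put $C=(c_{ji})$ and $B=(b_{ij})$. Since $\phi\theta=\id_R$, the product $CB$ is the identity matrix. So the sum in \eqref{eq_CB} equals $1$, and there is a set $W$ of size $r$ such that $C_W$ and $B_W$ are both invertible.

For this $W$ we have
\[
\alpha(x_i)=\sum_{j=1}^r c_{ji}\,y_j\quad (i\in W),\qquad
\beta(y_j)=\sum_{i\in W} b_{ij}\,x_i\quad (1\le j\le r).
\]
As $C_W$ is invertible, the image of $\alpha$ contains every $y_j$. As $B_W$ is invertible, the image of $\beta$ contains every $x_i$ with $i\in W$. These elements generate the algebras $R$ and $A_W$ respectively, so $\alpha$ and $\beta$ are surjective. Hence, for each $d$,
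\[
\dim_k (A_W)_d\ \ge\ \dim_k R_d\ \ge\ \dim_k (A_W)_d .
\]
These finite dimensions are therefore equal, and the surjections $\alpha$ and $\beta$ are bijective in every degree.
\end{proof}

The theorem of Epstein and Nguyen is the squarefree case.

\begin{cor}
\label{cor_SR}
Let $\Delta$ be a simplicial complex on $[n]$. A graded ring is a graded algebra retract of $k[\Delta]$ if and only if it is isomorphic, as a graded ring, to $k[\Delta_W]$ for some $W\subseteq[n]$.
\end{cor}

\begin{proof}
By \eqref{eq_restriction}, necessity is Theorem~\ref{main} for $I=I_\Delta$. Sufficiency is the identity $\pi_W\iota_W=\id$.
\end{proof}

The next example shows why $W$ has to be chosen with both matrices in view.

\begin{ex}
Let $A=k[x,y,z]/(yz)$, and label subsets by their variables.
\begin{enumerate}
\item Let $R=k[y,z]/(yz)$, let $\theta$ be the inclusion, and set $\phi(x)=\phi(y)=y$ and $\phi(z)=z$. For $W=\{x,z\}$, the matrix $C_W$ is invertible and $B_W$ is not. The ring $A_W=k[x,z]$ is a domain, while $R$ is not.
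\item Let $R=k[u,v]$, with $\theta(u)=x+y$, $\theta(v)=z$, and $\phi(x)=u$, $\phi(y)=0$, $\phi(z)=v$. For $W=\{y,z\}$, the matrix $B_W$ is invertible and $C_W$ is not. Now $R$ is a domain, while $A_W=k[y,z]/(yz)$ is not.
\end{enumerate}
The proof of Theorem~\ref{main} selects $W=\{y,z\}$ in the first case and $W=\{x,z\}$ in the second.
\end{ex}

\section{Bases and further monomial quotients}
\label{monomial_section}

Nothing in this section is needed for the main theorem. We first connect Theorem~\ref{main} with the terminology of \cite{EN}.

Keep the notation of that theorem, and assume that $I\subseteq(x_1,\ldots,x_n)^2$. Write $R=P/J$, where $P$ is a standard graded polynomial ring and $J$ is a graded ideal containing no nonzero linear form. Since $P_1=R_1$, the map $\phi$ lifts uniquely to a graded $k$-algebra homomorphism $\Phi\colon S\to P$, and $\Phi(I)\subseteq J$.

\begin{defn}[{\cite[Def.~5.4]{EN}}]
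\label{defn_base}
A set $W\subseteq [n]$ is a \emph{base} of the retract if the linear forms $\Phi(x_i)$, $i\in W$, are linearly independent and $\Phi(I_WS)=\Phi(I)$.
\end{defn}

\begin{cor}
\label{cor_base}
The set $W$ of Theorem~\ref{main} is a base. Thus Conjecture~\ref{conj_base} holds.
\end{cor}

\begin{proof}
We have $(S_W)_1=(A_W)_1$ and $P_1=R_1$, and $\alpha$ is bijective in degree $1$. So the forms $\Phi(x_i)$, $i\in W$, are a basis of $P_1$, and $\Phi$ restricts to an isomorphism $S_W\to P$. This restriction induces the isomorphism $\alpha\colon S_W/I_W\to P/J$, so it carries $I_W$ onto $J$. Therefore
\[
J=\Phi(I_W)\subseteq\Phi(I_WS)\subseteq\Phi(I)\subseteq J,
\]
and equality holds throughout.
\end{proof}

For squarefree $I$, this recovers \cite[Thm.~5.7]{EN}.

The degree-one part in the proof of Theorem~\ref{main} can be replaced by the cotangent space. Write $\widehat A=k[[x_1,\ldots,x_n]]/Ik[[x_1,\ldots,x_n]]$ for the completion of $A=S/I$ at the origin, and define $\widehat{A_W}$ likewise. The maps $\iota_W$ and $\pi_W$ extend to these completions.

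\begin{thm}
\label{local_version}
Let $A=S/I$ be a monomial quotient ring.
\begin{enumerate}
\item Give the variables arbitrary positive integer degrees. Then each graded algebra retract of $A$ is isomorphic, as a graded $k$-algebra, to some $A_W$.
\item Each retract of $\widehat A$ in the category of $k$-algebras is isomorphic to some $\widehat{A_W}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T$ and $T_W$ denote $A$ and $A_W$ in the first case, and their completions in the second. Let $\theta\colon R\to T$ be the retract, with retraction map $\phi$. In the first case both maps are $k$-linear, as in Section~\ref{sub_retracts}. Put $\nn=(x_1,\ldots,x_n)T$ and $\mm=\phi(\nn)$.

Being a quotient of $T$, the ring $R$ is Noetherian with $R/\mm=k$. It is positively graded with $R_+=\mm$ in the first case, and complete local in the second. We also have $\theta(\mm)\subseteq\nn$. In the first case this holds for degree reasons. In the second, if $\theta(a)$ is a unit, then so is $a=\phi\theta(a)$.

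Choose $y_1,\ldots,y_r\in\mm$ giving a basis of $\mm/\mm^2$, and choose $C$ and $B$ so that the equations \eqref{eq_matrices} hold modulo $\mm^2$ and $\nn^2$ respectively. Again $CB$ is the identity, so by \eqref{eq_CB} there is a set $W$ with $C_W$ and $B_W$ invertible. The maps $\alpha=\phi\iota_W\colon T_W\to R$ and $\beta=\pi_W\theta\colon R\to T_W$ are then surjective on cotangent spaces, and hence on associated graded rings. It follows that they are surjective. In the first case, this is because a given degree meets high powers of the graded maximal ideal trivially. In the second, it follows from completeness \cite[Lem.~10.23]{AM}.

Thus $\beta\alpha$ is a surjective endomorphism of the Noetherian ring $T_W$. The kernels of its powers stabilize, so it is injective. Hence $\alpha$ is an isomorphism.
\end{proof}

\begin{rem}
If $A$ is Artinian, then $A=\widehat A$, so all $k$-algebra retracts of $A$, graded or not, are isomorphic to restrictions. For general $A$ the grading cannot be dropped. In positive characteristic, Gupta \cite{Gupta} found a $k$-algebra $R$ which is not a polynomial ring although $R[t]\cong k[x_1,\ldots,x_4]$. This $R$ is a retract of $k[x_1,\ldots,x_4]$. It is not a monomial quotient ring, since the only domains of that kind are polynomial rings.
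\end{rem}

\begin{thebibliography}{9}

\bibitem{AM}
M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{BG02}
W.~Bruns and J.~Gubeladze, \emph{Polytopal linear retractions}, Trans. Amer. Math. Soc. \textbf{354} (2002), 179--203. Numbering as in arXiv:math/9911006.

\bibitem{Cos}
D.~L. Costa, \emph{Retracts of polynomial rings}, J. Algebra \textbf{44} (1977), 492--502.

\bibitem{EN}
N.~Epstein and H.~D. Nguyen, \emph{Algebra retracts and Stanley-Reisner rings}, J. Pure Appl. Algebra \textbf{218} (2014), 1665--1682. Numbering as in arXiv:1301.3967.

\bibitem{Gupta}
N.~Gupta, \emph{On the cancellation problem for the affine space $\mathbb A^3$ in characteristic $p$}, Invent. Math. \textbf{195} (2014), 279--288.

\bibitem{Har}
N.~J.~A. Harvey, \emph{Algebraic algorithms for matching and matroid problems}, SIAM J. Comput. \textbf{39} (2009), 679--702.

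\bibitem{HJ}
R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, second edition, Cambridge University Press, 2013.

\end{thebibliography}

\end{document}
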